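\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,enumitem,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cEnd{\mathcal{E}\mathit{nd}}
\newcommand\Heis{\mathcal{H}\mathit{eis}}
\newcommand\sC{\mathsf{C}}
\newcommand\sE{\mathsf{E}}
\newcommand\sQ{\mathsf{Q}}
\newcommand\sR{\mathsf{R}}
\newcommand\sX{\mathsf{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
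\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}
\begin{document}

\title[Wreath product algebras and moduli of sheaves]{Cyclotomic wreath product algebras and moduli spaces of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Frobenius Heisenberg categories of central charge $-r$ act on the derived categories of moduli spaces of rank $r$ sheaves on K3 surfaces, abelian surfaces, and ALE spaces. This extends the categorical Heisenberg action of Cautis and Licata from Hilbert schemes to arbitrary rank. We deduce that cyclotomic wreath product algebras of level $r$ are Ext algebras on these moduli spaces. For ALE spaces, their perfect derived categories embed in the derived categories of instanton moduli spaces.
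\end{abstract}

\subjclass[2020]{Primary 14F08; Secondary 14D20, 18N25, 20C08}
\keywords{Wreath product algebra, Heisenberg category, Hecke correspondence, moduli of sheaves, cyclotomic quotient}

\maketitle
\tableofcontents

\section{Introduction}

Nakajima \cite{Nak97} and Grojnowski \cite{Gro96} showed that a Heisenberg algebra acts on the cohomology of the Hilbert schemes of points on a surface. Baranovsky \cite{Bar00} extended the action to moduli spaces of sheaves of rank $r$, where the central charge becomes $r$, up to sign. In rank one this picture has been categorified. Following Khovanov \cite{Kho14}, Cautis and Licata \cite{CL12} constructed an action of a Heisenberg category on the derived categories of Hilbert schemes of ALE spaces, and other surfaces are treated in \cite{Kru18,GKL}. These constructions use induction and restriction for symmetric groups. They reach the Hilbert scheme through the derived McKay correspondence \cite{BKR01,Hai01}, which is not available in higher rank.

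The algebraic side of the theory has been developed for every central charge. Savage \cite{Sav20} studied the \emph{affine wreath product algebras} $\cA_n(F)$ of a graded Frobenius superalgebra $F$, together with their cyclotomic quotients; see also \cite{KM19}. The quotients of level one are the wreath products $F^{\otimes n}\rtimes S_n$. Induction and restriction between quotients of level $r$ are governed by the \emph{Frobenius Heisenberg category} $\Heis_{-r}(F)$ of \cite{Sav19,BSW21}, which builds on \cite{RS17,MS18,Bru18}. For $r>1$ a connection with instanton moduli spaces is expected \cite[\S1]{ReS}, but to our knowledge no action of $\Heis_{-r}(F)$ on moduli spaces of sheaves has been constructed.

The closest geometric results concern the functors defined by Hecke correspondences. Negu\c{t} \cite{Neg22} lifted the commutation relations among the raising operators to derived categories. Zhao \cite[Th.~1.1]{Zha} did the same for the relations between raising and lowering operators. In particular, for projective surfaces, Zhao proved that the two sides of our isomorphism \eqref{eq:inversion} are isomorphic. These are weak categorifications, in that they do not provide an algebra of natural transformations with prescribed relations. That algebra is what one needs in order to form divided powers, to pass to traces, or to compare the geometry with cyclotomic quotients.

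In this paper we construct the natural transformations and prove the relations. Let $S$ be a projective K3 or abelian surface, or the minimal resolution of $\C^2/\Gamma$ for a finite subgroup $\Gamma\subseteq SL_2(\C)$. Let $M_n$, $n\in\Z$, be the moduli spaces of stable, respectively framed, sheaves of rank $r$ specified in Section~\ref{subsec:moduli}. Let $G$ be any nonzero object of $D^b(S)$ with proper support. Serre duality makes $F=\Ext^*(G,G)$ a symmetric Frobenius superalgebra. We prove the following.
\begin{enumerate}
\item The category $\Heis_{-r}(F)$ acts on $\bigoplus_n D^b(M_n)$ through the Hecke correspondences (Theorem~\ref{theo:action}).
\item Suppose that $M_0$ is a point and that $F$ has no elements of negative degree. Apply the Hecke functor $n$ times to the structure sheaf of $M_0$. The Ext algebra of the resulting object of $D^b(M_n)$ is the level $r$ cyclotomic wreath product algebra $\cA_n(F)/(x_1^r)$ (Theorem~\ref{theo:cyclotomic}).
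\item If moreover $S$ resolves $\C^2/\Gamma$ and $F=\Lambda(\C^2)\rtimes\Gamma$ is the Frobenius algebra of \cite{CL12}, then the perfect derived category of $\cA_n(F)/(x_1^r)$ is a full subcategory of $D^b(M_n)$ (Corollary~\ref{cor:McKay}).
\end{enumerate}
Thus the level of a cyclotomic quotient corresponds to the rank of a sheaf. The proofs do not use the derived McKay correspondence for Hilbert schemes, even when $r=1$. They do use the symplectic form on $S$, so we do not treat the surfaces with $K_S\cdot H<0$ that are also allowed in \cite{Neg22,Zha}.

The paper is organized as follows. Section~\ref{sec:prelim} recalls the algebraic definitions and proves two lemmas on Lagrangian subvarieties. Section~\ref{sec:Hecke} describes the Hecke correspondences. For projective surfaces much of this geometry is contained in \cite{Neg22}, and we give short proofs that include the framed case.

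In Section~\ref{sec:relations} we construct the generators $s$ and $x$ of the affine wreath product algebra. A commutativity isomorphism for two Hecke functors goes back to \cite{Neg22}, and a related symmetric group action appears in \cite{Gin12}. The element $x$ is a first Chern class, turned into a normal vector field by the symplectic form. This is modelled on the use of deformation classes by Cautis, Kamnitzer, and Licata \cite{CKL10}. On a compact surface a correction term is added. The main result of the section is the relation between $s$ and $x$ (Theorem~\ref{theo:slide}).

In Section~\ref{sec:inversion} we prove that a specific morphism built from $s$ and $x$ is invertible (Theorem~\ref{theo:inversion}). By Brundan's approach to Heisenberg categories \cite{Bru18}, this is the only remaining relation. We first split off copies of the identity functor, by a method familiar from categorical $\mathfrak{sl}_2$-actions. We then show that the remaining cone vanishes, using the intersection theorem in the manner of \cite{BKR01}. The argument is independent of \cite{Zha}. Section~\ref{sec:cyclotomic} deduces the three results above, and Section~\ref{sec:future} lists some open questions.

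\section{Preliminaries}\label{sec:prelim}

We work over $\C$. The parity of a homogeneous element is its degree modulo two.

\subsection{Wreath product algebras and Heisenberg categories}\label{subsec:algebra}

Let $F$ be a finite-dimensional $\Z$-graded superalgebra with a nondegenerate supersymmetric trace $\tr$ of degree $-2$. Put $t=\sum_b b\otimes b^\vee$, where $b$ runs over a homogeneous basis and $\tr(b^\vee b')=\delta_{b,b'}$. The \emph{affine wreath product algebra} $\cA_k(F)$ of \cite[Def.~3.1]{Sav20} is generated by $F^{\otimes k}\rtimes S_k$ and elements $x_1,\dotsc,x_k$ of degree two. The $x_i$ commute with each other and with $F^{\otimes k}$, and
\begin{equation}\label{eq:wreath}
s_ix_j=x_js_i\quad(j\ne i,i+1),\qquad x_{i+1}-s_ix_is_i=s_it_{i,i+1}.
\end{equation}
Subscripts on $t$ and on elements of $F$ indicate tensor factors. Since $F$ is symmetric, $t_{i,i+1}$ commutes with $s_i$.

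Suppose that $F$ is $\N$-graded and $f\in F$ is central of degree two. Then $x_i\mapsto x_i+f_i$ defines an automorphism of $\cA_k(F)$ fixing $F^{\otimes k}\rtimes S_k$ \cite[Prop.~6.2]{Sav20}. The basis theorem \cite[Th.~6.11]{Sav20} gives
\begin{equation}\label{eq:dimension}
\dim \cA_k(F)/\big(x_1^{r-1}(x_1-f_1)\big)=k!\,(r\dim F)^k.
\end{equation}

For $r\ge1$, the monoidal supercategory $\Heis_{-r}(F)$ is defined by generators and relations in \cite[Def.~1.1]{Sav19}; see also \cite{BSW21}. To give an action of it is to give a functor $\sE$ with a right adjoint $\sR$, a homomorphism $F\to\End^*(\sE)$, and elements $x\in\End^2(\sE)$ and $s\in\End^0(\sE^2)$, subject to two conditions. Write $\eta$ for the unit of the adjunction.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} These data define homomorphisms $\cA_k(F)\to\End^*(\sE^k)$, where the factors of $\sE^k$ are numbered from right to left.
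\item\label{H2} The \emph{mate} $\sE\sR\to\sR\sE\sE\sR\xrightarrow{\sR s\sR}\sR\sE\sE\sR\to\sR\sE$ of $s$, together with the morphisms $\sR(x^jf)\circ\eta$ for $f\in F$, gives an isomorphism
\[
\sE\sR\oplus\bigoplus_{j=0}^{r-1}F\otimes\id[-2j]\longrightarrow\sR\sE.
\]
\end{enumerate}
We place $\eta$ in degree zero. Other grading conventions amount to shifting $\sR$.

\subsection{Kernels}\label{subsec:kernels}

We write $D^b(X)$ for the bounded derived category of coherent sheaves. Pullbacks, pushforwards, and tensor products are derived. We identify an integral functor with its kernel, and a morphism of degree $i$ between integral functors means an element of $\Ext^i$ between their kernels. Units, counits, and base change maps are morphisms in this sense, since kernels are the same as continuous dg functors \cite{Toe07}. We use the following standard facts.

Suppose $X$ and $Y$ are smooth with trivial canonical bundles, and $\Phi\colon D^b(X)\to D^b(Y)$ has a kernel whose support is proper over both. Then the left adjoint of $\Phi$ is the right adjoint shifted by $[\dim Y-\dim X]$.

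A fiber product of Cohen--Macaulay schemes over a smooth variety has at least the expected dimension at every point. If equality holds, then it is Cohen--Macaulay and the square is Tor-independent.

Let $B$ be smooth of dimension $d$, and let $\sC$ be a kernel on $B\times B$. Then $\Hom^i(\cO_{z'},\sC\cO_z)$ is the cohomology in degree $i-d$ of the derived fiber of $\sC$ at $(z,z')$. We say that $\sC$ has \emph{amplitude} $I$ at $(z,z')$ if these spaces vanish for $i\notin I$. The intersection theorem takes the following form; see \cite[\S5]{BKR01}.

\begin{lem}\label{lem:intersection}
If $\sC\ne0$ has amplitude $[i,i+m]$ at every point, then its support has codimension at most $m$ in $B\times B$.
\end{lem}

\subsection{Lagrangian subvarieties}

Let $A$ be a smooth variety with a nondegenerate $2$-form, and let $Z\subseteq A$ be a smooth closed Lagrangian subvariety with ideal $I$. The form identifies the normal bundle $N_Z$ with $\Omega_Z$. For $\xi\in H^1(Z,\Omega_Z)=\Ext^1_Z(N_Z^\vee,\cO_Z)$, define $\nu_Z(\xi)\in\Ext^2_A(\cO_Z,\cO_Z)$ to be the composite
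\begin{equation}\label{eq:nu}
\cO_Z\longrightarrow N_Z^\vee[1]\xrightarrow{\ \xi\ }\cO_Z[2].
\end{equation}
The first map is the class of the extension $0\to N_Z^\vee\to\cO_A/I^2\to\cO_Z\to0$. This construction is compatible with products of Lagrangians. It is also compatible with their composition, in the following sense.

\begin{lem}\label{lem:composition}
Let $X_0,X_1,X_2$ carry nondegenerate $2$-forms $\vartheta_0,\vartheta_1,\vartheta_2$. Let $Z'\subseteq X_0\times X_1$ and $Z''\subseteq X_1\times X_2$ be Lagrangian for $\vartheta_0-\vartheta_1$ and $\vartheta_1-\vartheta_2$. Suppose that, over an open subset $A\subseteq X_0\times X_2$, the intersection of $Z'\times X_2$ and $X_0\times Z''$ is transverse and maps isomorphically onto a closed subvariety $Y\subseteq A$. Then $Y$ is Lagrangian for $\vartheta_0-\vartheta_2$, and the convolution of $\cO_{Z'}$ and $\cO_{Z''}$ restricts to $\cO_Y$. The endomorphism of $\cO_Y$ induced by $\nu_{Z'}(\xi)$ or $\nu_{Z''}(\xi)$ is $\nu_Y$ of the pullback of $\xi$.
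\end{lem}

\begin{proof}
The first two assertions are immediate. For the last, we treat $Z'$. Let $I'$ and $I''$ be the ideals of the two subvarieties of the triple product. By transversality, tensoring the extension in \eqref{eq:nu} with $\cO/I''$ gives
\[
0\to N_{Z'}^\vee|_Y\to\cO/(I'^2+I'')\to\cO_Y\to0.
\]
The direct image of this sequence on $A$ is the pushout of the corresponding extension for $Y$ along the dual of the map $N_{Z'}|_Y=N_{Y/X_0\times Z''}\to N_Y$. If $v$ is tangent to $X_0\times Z''$ and $w$ is tangent to $Y$, then $(\vartheta_1-\vartheta_2)(v,w)=0$. Hence $(\vartheta_0-\vartheta_2)(v,w)=(\vartheta_0-\vartheta_1)(v,w)$. So the map $N_{Z'}|_Y\to N_Y$ is the pullback of forms $\Omega_{Z'}|_Y\to\Omega_Y$.
\end{proof}

Let $B$ be smooth of dimension $d$. We call $Z\to B$ a \emph{projectivization of rank} $\rho\in\Z$ if $\dim Z=d+\rho-1$ and, locally over $B$, the scheme $Z$ is cut out in $B\times\PP^{b-1}$ by $a$ sections of $\cO(1)$, with $b-a=\rho$.

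\begin{lem}\label{lem:bound}
Let $Z\subseteq B\times M$ be a smooth Lagrangian subvariety that is a projectivization of rank $\rho$ over $B$. Let $\Phi\colon D^b(B)\to D^b(M)$ be an integral functor whose kernel is a line bundle on $Z$. For all $z\in B$ and all $h<\rho-1$,
\[
\dim\Ext^h(\Phi\cO_z,\Phi\cO_z)\le\sum_{j\ge0}\binom{d}{h-2j}.
\]
\end{lem}

\begin{proof}
By base change, $R\Hom(\Phi\cO_z,\Phi\cO_z)$ is the derived fiber at $z$ of the direct image on $B$ of $R\cEnd$ of the kernel. The complex $R\cEnd$ is an iterated extension of the objects $\Lambda^kN_Z[-k]=\Omega_Z^k[-k]$.

Shrink $B$ so that $Z\subseteq B\times\PP$, where $\PP=\PP^{b-1}$. The conormal sequence
\[
0\to\cO_Z(-1)^{a}\to\Omega_{B\times\PP}|_Z\to\Omega_Z\to0
\]
gives a resolution of $\Omega_Z^k$ whose term in degree $-l$ is a sum of copies of $\Omega^{k-l}_{B\times\PP}(-l)|_Z$. The Koszul resolution of $\cO_Z$ has a sum of copies of $\cO(-m)$ in degree $-m$, for $0\le m\le a$. Therefore $R\Hom(\Phi\cO_z,\Phi\cO_z)$ is an iterated extension of copies of
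\[
\Lambda^iT_z^*B\otimes R\Gamma\big(\PP,\Omega^j_\PP(-l-m)\big)[m-i-j],\qquad i,j,l\ge0,\quad 0\le m\le a.
\]
Each term with $l=m=0$ occurs at most once, and contributes at most $\binom di$ in degree $i+2j$. If $l+m>0$, Bott's formula shows that $\Omega^j_\PP(-l-m)$ has cohomology only in degree $b-1$. Such a term lies in degree $b-1+i+j-m\ge\rho-1$.
\end{proof}

\section{Hecke correspondences}\label{sec:Hecke}

\subsection{Moduli spaces}\label{subsec:moduli}

Fix $r\ge1$. We consider two situations. In each, $S=\bar S\setminus\ell$ and $\omega_{\bar S}\cong\cO(-3\ell)$.
\begin{itemize}
\item[(P)] The surface $S=\bar S$ is a projective K3 or abelian surface with an ample class $H$, and $\ell=\varnothing$. We fix a first Chern class $c_1$ with $\gcd(r,c_1\cdot H)=1$. Then $M_n$ is the moduli space of slope stable torsion-free sheaves of rank $r$ with this first Chern class and with $c_2=n$.
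\item[(F)] The surface $S$ is the minimal resolution of $\C^2/\Gamma$, for a finite, possibly trivial, subgroup $\Gamma\subseteq SL_2(\C)$. The orbifold $\bar S$ is obtained by adding the line at infinity $\ell=[\PP^1/\Gamma]$ of $[\PP^2/\Gamma]$. We fix an $r$-dimensional representation $V$ of $\Gamma$ and a numerical K-theory class $v$. Then $M_n$ is the moduli space of torsion-free sheaves $U$ of class $v-n[\cO_p]$, $p\in S$, that are locally free near $\ell$, together with a framing $U|_\ell\cong V\otimes\cO_\ell$.
\end{itemize}

In case (F), the bundles $\End(V)\otimes\cO_\ell(-j\ell)$ have no sections for $j\ge1$. A homomorphism of framed sheaves that vanishes on $\ell$ therefore vanishes to infinite order, and so
\begin{equation}\label{eq:framed}
\Hom(U',U(-j\ell))=0\quad(j\ge1),\qquad \Ext^2(U,U'(-\ell))=0.
\end{equation}
The second equality follows from the first by Serre duality.

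In both cases $M_n$ is a smooth quasi-projective fine moduli space, possibly empty, with tangent spaces $\Ext^1(U,U(-\ell))$. See \cite{Muk84} and \cite[\S4.6]{HL10} for (P), and \cite{Nak07} and \cite[Th.~1.3]{BS15} for (F), where the $M_n$ are quiver varieties of affine type. We write $\cU$ for a universal sheaf and $m_n$ for $\dim M_n$. Computing Euler characteristics gives $m_{n+1}=m_n+2r$.

The map $\Ext^1(U,U(-2\ell))\to\Ext^1(U,U(-\ell))$ is bijective, since $\cO_{\PP^1}(-1)$ is acyclic. Writing $\tilde b$ for the preimage of $b$, set
\[
\theta_n(a,b)=\tr(a\tilde b)\in H^2(\bar S,\omega_{\bar S})=\C.
\]
This $2$-form on $M_n$ is nondegenerate by Serre duality. The same formula on $\Ext^1(\cO_p,\cO_p)=T_pS$ gives a nondegenerate $2$-form $\theta_S$. We use these forms to trivialize the canonical bundles.

All sheaves of finite length will be supported on $S$. If $U'\subseteq U$ are torsion-free and $U/U'$ has length $k$, then $U\in M_n$ if and only if $U'\in M_{n+k}$.

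\begin{lem}\label{lem:rigid}
Let $U\in M_n$, and let $U'\subseteq U$ have quotient $T$ of finite length.
\begin{enumerate}
\item\label{rigid-a} In case \textup{(P)}, the inclusion spans $\Hom(U',U)$. In case \textup{(F)}, it is the only map $U'\to U$ compatible with the framings.
\item\label{rigid-b} The map $\Ext^1(U,U(-\ell))\to\Ext^1(U,T)$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
In case (F), both statements follow from \eqref{eq:framed}. In case (P), we have $\Hom(U',U)\subseteq\End(U^{\vee\vee})=\C$. By Serre duality, the map $\Ext^2(U,U')\to\Ext^2(U,U)$ is then bijective, which gives \ref{rigid-b}.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $(T_c)_{c\in C}$ be a flat family of sheaves of length $k$. The scheme of triples $(c,U,\phi)$, with $U\in M_n$ and $\phi\colon U\to T_c$ surjective, is smooth over $C$ of relative dimension $m_n+rk$.
\end{lem}

\begin{proof}
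Since $U$ is torsion-free, $\Ext^2(U,T_c)=0$. So, locally on $C\times M_n$, the complex $R\Hom(U,T_c)$ is a two-term complex of vector bundles $V^0\to V^1$ of Euler characteristic $rk$. Our scheme is open in the zero scheme of a section of $V^1$ on the total space of $V^0$. The derivative of this section relative to $C$ is surjective by Lemma~\ref{lem:rigid}\ref{rigid-b}.
\end{proof}

\subsection{Flags of sheaves}

Fix $n$. Let $Q_k$ be the relative Quot scheme of pairs $U'\subseteq U$ with $U\in M_n$ and $U/U'$ of length $k$. Let $Z_k$ be the scheme of flags
\[
U_0\supset U_1\supset\dotsb\supset U_k,\qquad U_0\in M_n,\quad U_{i-1}/U_i\cong\cO_{p_i}.
\]
It maps to $A_k=M_n\times S^k\times M_{n+k}$. The \emph{Hecke correspondence} is $Z=Z_1=Q_1$, and $Z_k$ is an iterated fiber product of Hecke correspondences. We write $Z_-$ for the Hecke correspondence between $M_{n-1}$ and $M_n$, and $L$ for the line bundle on $Z$ with fibers $H^0(U_0/U_1)$.

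\begin{prop}\label{prop:Z}
\leavevmode
\begin{enumerate}
\item\label{Z-a} The scheme $Z$ is smooth over $S$, and has dimension $m_n+r+1$. It is a projectivization of rank $r$ over $M_n\times S$, and of rank $-r$ over $M_{n+1}\times S$. It is proper over $M_{n+1}$.
\item\label{Z-b} The map $Q_k\to M_n\times M_{n+k}$ is a closed embedding.
\item\label{Z-c} The subvariety $Z\subseteq A_1$ is Lagrangian for $\theta_n-\theta_S-\theta_{n+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{Z-a} The first claim follows from Lemma~\ref{lem:smooth} for the family $(\cO_p)_{p\in S}$, after dividing by $\Aut\cO_p=\C^\times$. Locally, a universal sheaf has a resolution $0\to\cO^a\xrightarrow{\psi}\cO^{a+r}\to\cU\to0$. Quotients $U\to\cO_p$ correspond to lines in the kernel of the transpose of $\psi(U,p)$. Extensions of $\cO_p$ by $U$ are classified by $\ker\psi(U,p)$, and the middle term is torsion-free exactly when the class is nonzero. These descriptions hold in families (compare \cite[Prop.~2.19]{Neg22}) and give the two projectivizations. The image of $Z$ in $M_{n+1}\times S$ is the locus where $\cU$ is not locally free. This locus is closed in $M_{n+1}\times\bar S$, which gives properness.

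\ref{Z-b} By \ref{Z-a}, $Z_k$ is proper over $M_{n+k}$. It surjects onto $Q_k$, so the map in question is proper. It is injective on points by Lemma~\ref{lem:rigid}\ref{rigid-a}. The kernel of its differential is the kernel of $\Hom(U',U/U')\to\Ext^1(U',U'(-\ell))$. This is the image of $\Hom(U',U(-\ell))$, which is zero by Lemma~\ref{lem:rigid}\ref{rigid-a} and \eqref{eq:framed}.

\ref{Z-c} The dimension of $Z$ is half that of $A_1$, so it suffices to show that $Z$ is isotropic. Resolve $0\to U_1\to U_0\to\cO_p\to0$ by a short exact sequence $0\to P'\to P\to P''\to0$ of bounded complexes of vector bundles. Let $\cE\subseteq\cEnd(P)$ be the subcomplex of endomorphisms preserving $P'$. A tangent vector to $Z$ is a first order deformation of the filtered sheaf, trivialized along $\ell$. It has a class in $H^1(\cE(-\ell))$; see \cite[App.~2.A]{HL10} for filtered Ext groups. The images of this class under the maps from $\cE$ to $\cEnd(P)$, $\cEnd(P'')$, and $\cEnd(P')$ are the three components of the tangent vector. As $P''$ is acyclic near $\ell$, the class lifts to $H^1(\cE(-2\ell))$. The three maps are multiplicative, and $\tr_P=\tr_{P''}+\tr_{P'}$ on $\cE$. Hence $\theta_n=\theta_S+\theta_{n+1}$ on $Z$.
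\end{proof}

Call a sheaf of finite length \emph{curvilinear} if it is isomorphic to the structure sheaf of a subscheme of embedding dimension at most one. Let $\Sigma_k\subseteq Q_k\times S^k\subseteq A_k$ be the closed subset where $U/U'$ is not curvilinear, and put $A_k^\circ=A_k\setminus\Sigma_k$.

\begin{prop}\label{prop:flags}
For $k\le3$, the scheme $Z_k$ is Cohen--Macaulay of the expected dimension $m_n+k(r+1)$. The locus where the $p_i$ are not distinct has positive codimension, and the preimage of $\Sigma_k$ has codimension at least three.
\end{prop}

\begin{proof}
Let $\Fl(T)$ be the variety of full flags of subsheaves of $T$. By Lemma~\ref{lem:smooth}, the flags with $U_0/U_k\cong T$ form a set of dimension at most $m_n+rk-\dim\Aut T+\dim\Fl(T)$. We stratify $Z_k$ by the types of the summands of $T$ at the points of its support. The possible types are listed below, where $\zeta_j$ is a curvilinear subscheme of length $j$ at $p$, and the parameters include the position of $p$.
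\[
\begin{array}{lccccccc}
\toprule
&\cO_p&\cO_{\zeta_2}&\cO_{\zeta_3}&\cO_p^{2}&\cO/\mathfrak m_p^2\text{ or its dual}&\cO_p\oplus\cO_{\zeta_2}&\cO_p^{3}\\
\midrule
\text{parameters}&2&3&4&2&2&3&2\\
\dim\Aut&1&2&3&4&3&5&9\\
\dim\Fl&0&0&0&1&1&1&3\\
\text{defect}&0&1&2&3&3&4&7\\
\bottomrule
\end{array}
\]
The list is complete because an indecomposable module of length at most three has a simple top or a simple socle. The defect is $\text{length}-\text{parameters}+\dim\Aut-\dim\Fl$. A stratum has dimension at most $m_n+k(r+1)$ minus the sum of its defects, and all the claims follow.
\end{proof}

Let $Y\subseteq Z_2$ be the preimage of $A_2^\circ$. Over the curvilinear locus $Q_2^\circ\subseteq Q_2$, the universal quotient $\cT$ is a line bundle on a family of subschemes of length two. The resulting map $Q_2^\circ\to S^{[2]}$ to the Hilbert scheme is smooth by Lemma~\ref{lem:smooth}. Choosing a flag means choosing a point of the subscheme, so
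\[
Y=Q_2^\circ\times_{S^{[2]}}\mathrm{Bl}(S\times S),
\]
where the blow-up is along the diagonal. Thus $Y$ is a smooth closed subvariety of $A_2^\circ$, and it is stable under the involution $\sigma$ exchanging $p_1$ and $p_2$. The equation $p_1=p_2$ cuts out a smooth divisor $D\subseteq Y$, which is the fixed locus of $\sigma$. Since $Y$ is smooth of the expected dimension, Lemma~\ref{lem:composition} applies to it. In particular, $Y$ is Lagrangian.

Let $L_1$ and $L_2$ be the line bundles on $Y$ given by the two steps of the flag in $\cU_0$. The sheaf $\cT$ is a line bundle on the union of the graphs of $p_1$ and $p_2$, which meet along $D$. Its restrictions to these graphs are $L_1$ and $\sigma^*L_1$, and $L_2$ is the kernel of the first restriction. Therefore
\begin{equation}\label{eq:L2}
L_2\cong(\sigma^*L_1)(-D).
\end{equation}

\subsection{Hecke functors}

Let
\[
\sE\colon D^b(M_n\times S)\to D^b(M_{n+1})
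\]
be the functor with kernel $\cO_Z$. Its right adjoint $\sR$ has kernel $\omega_Z[1-r]$, and its left adjoint is $\sR[2r-2]$. Let $\sE^{(k)}\colon D^b(M_n\times S^k)\to D^b(M_{n+k})$ be the $k$-fold iterate, so that $\sE^{(2)}=\sE\circ(\sE\times1_S)$. For $k\le3$, Proposition~\ref{prop:flags} shows that its kernel $K_k$ is the direct image of $\cO_{Z_k}$ on $A_k$. In particular, $K_k$ has a canonical section $1$.

\section{The affine wreath product relations}\label{sec:relations}

In this section and the next we keep the point of $S$ as a variable. The object $G$ will be inserted in Section~\ref{sec:cyclotomic}.

\subsection{The crossing}

\begin{lem}\label{lem:restriction}
Let $w\in S_k$ act on $A_k$ by permuting the $p_i$. Consider the restriction of $\Ext^i(w^*K_k,K_k)$ from $A_k$ to $A_k^\circ$. For $k=2$, it is bijective if $i=0$ and injective if $i=2$. For $k=3$, it is injective if $i=0$.
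\end{lem}

\begin{proof}
Let $k\in\{2,3\}$. The scheme $Z_k$ is closed in the full flag bundle of a rank $k$ vector bundle on the closed subscheme $Q_k\times S^k\subseteq A_k$. This bundle has fibers of dimension $\binom k2$. The direct image in that degree is right exact and vanishes on the structure sheaf of the flag bundle, so it vanishes on $\cO_{Z_k}$. Hence $K_2$ is a sheaf, and $K_3$ lies in degrees at most two.

By Proposition~\ref{prop:flags}, $\cO_{Z_k}$ has depth at least three along the preimage of $\Sigma_k$. So the local cohomology complex $R\underline\Gamma_{\Sigma_k}K_k$ lies in degrees at least three. It follows that $\Ext^i(w^*K_k,R\underline\Gamma_{\Sigma_k}K_k)$ vanishes for $i\le2$ if $k=2$, and for $i\le0$ if $k=3$.
\end{proof}

\begin{prop}\label{prop:crossing}
There is a unique morphism $s\colon\sigma^*K_2\to K_2$ preserving the section $1$. It satisfies $s\circ\sigma^*s=\id$, and the induced morphisms of $K_3$ satisfy the braid relation.
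\end{prop}

\begin{proof}
On $A_2^\circ$ we have $K_2=\cO_Y$, and $Y$ is stable under $\sigma$. The sheaf $K_2$ has no sections supported on $\Sigma_2$. So existence, uniqueness, and the quadratic relation follow from Lemma~\ref{lem:restriction}.

The two sides of the braid relation are morphisms $w_0^*K_3\to K_3$ that preserve $1$, where $w_0$ is the longest element of $S_3$. By Lemma~\ref{lem:restriction} we may compare them on $A_3^\circ$. There $Z_3\to A_3$ is finite, so $K_3$ is a sheaf. By Proposition~\ref{prop:flags}, it has no sections supported where two of the $p_i$ coincide. Where the $p_i$ are distinct, $Z_3$ embeds in $A_3$, and so $K_3$ is generated by $1$. Hence the two morphisms agree.
\end{proof}

\subsection{The class of the diagonal}

Let $\delta\colon S\to S\times S$ be the diagonal. We use the same letter for its product with any variety. The form $\theta_S$ trivializes the determinant of the normal bundle, so that $\delta^*\cong\delta^![2]$. Thus we have restriction and Gysin maps
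\[
\id\xrightarrow{\ \mathrm{res}\ }\delta_*\delta^*\xrightarrow{\ \mathrm{gys}\ }\id[2].
\]
Their composite is multiplication by a class $e\in H^2(S\times S,\cO)$. Using $\sigma\delta=\delta$, define
\begin{equation}\label{eq:tau}
\tau\colon\id\xrightarrow{\ \mathrm{res}\ }\delta_*\delta^*=\delta_*\delta^*\sigma^*\xrightarrow{\ \mathrm{gys}\ }\sigma^*[2].
\end{equation}
On kernels, $\tau$ restricts from the graph of the identity to its intersection with the graph of $\sigma$, and then applies the Gysin map into the graph of $\sigma$. This description is invariant under transposition. So the morphism $\sE^{(2)}\tau$ is given on kernels by $\tau\colon K_2\to\sigma^*K_2[2]$.

\begin{lem}\label{lem:tau}
There is a nonzero constant $\kappa$, independent of $n$, such that on $A_2^\circ$ we have
\[
s\circ\tau=e+\kappa\,\nu_Y\big(c_1(\cO(D))\big)\quad\text{in }\Ext^2(\cO_Y,\cO_Y).
\]
\end{lem}

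\begin{proof}
By naturality of the Gysin map, $s\circ\tau=\mathrm{gys}\circ\delta_*(\delta^*s)\circ\mathrm{res}$, where $\delta^*s$ is an involution of $\delta^*\cO_Y$.

Near a point of $D$, choose $\sigma$-anti-invariant equations $u,v$ for the locus $p_1=p_2$, such that $v$ vanishes on $Y$ and $du\wedge dv$ is the chosen trivialization of the determinant of the conormal bundle. Then $u$ is an equation for $D$ in $Y$. The ideal $I_Y$ is generated by a regular sequence consisting of $v$ and invariant functions $f_j$. The Koszul complex of this sequence shows that $\delta^*\cO_Y$ has two cohomology sheaves. In degree zero it is $\cO_D$, on which $\delta^*s=1$. In degree $-1$ it is a line bundle $J$ on $D$, spanned by the Koszul generator for $v$, on which $\delta^*s=-1$. Decomposing into eigenobjects, we obtain a global splitting $\delta^*\cO_Y=\cO_D\oplus J[1]$, and
\begin{equation}\label{eq:split}
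s\circ\tau=e-2\,\mathrm{gys}_-\circ\mathrm{res}_-,
\end{equation}
where $\mathrm{res}_-\colon\cO_Y\to J[1]$ and $\mathrm{gys}_-\colon J[1]\to\cO_Y[2]$ are the components through $J[1]$.

We first identify $\mathrm{gys}_-$. Let $\partial\colon\cO_D(D)[-1]\to\cO_Y$ be the boundary map of
\[
0\to\cO_Y\to\cO_Y(D)\to\cO_D(D)\to0.
\]
By adjunction, $\partial$ factors through $\delta_*\delta^!\cO_Y$, and hence through its lowest cohomology $J[-1]$. In the Koszul complex, the resulting map $\cO_D(D)\to J$ sends $u^{-1}$ to the generator for $v$, up to a universal sign. So it is an isomorphism, and it identifies $\mathrm{gys}_-$ with $\partial[2]$.

Next consider $\mathrm{res}_-$. The map $\cO\to\cO_Y$ is equivariant, and $\sigma$ acts trivially on $\delta^*\cO$. So the composite of $\cO\to\cO_Y$ with $\mathrm{res}_-$ is zero. Therefore $\mathrm{res}_-$ is the composite of $\cO_Y\to I_Y[1]$ with a homomorphism of sheaves $I_Y\to J$, which factors through
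\[
\varphi\colon N_Y^\vee\to J=\cO_D(D).
\]
The homomorphism $\varphi$ is unique, also locally, so it can be read off from the Koszul complex. We find $\varphi(dv)=\pm u^{-1}$ and $\varphi(df_j)=0$.

The $2$-form on $A_2$ is $\sigma$-invariant. Along $D$, the two eigenspaces of $\sigma$ in the tangent space are therefore orthogonal, and on the $(-1)$-eigenspace the form is a fixed nonzero multiple of $du\wedge dv$. So the isomorphism $N_Y^\vee\cong T_Y$ sends the $df_j$ to vectors tangent to $D$, and sends $dv$ to a fixed nonzero multiple of $\partial/\partial u$. Thus $\varphi$ is a fixed nonzero multiple of the projection $T_Y\to N_{D/Y}=\cO_D(D)$. The composite of this projection with $\partial$ is the class in $H^1(\Omega_Y)$ of the \v{C}ech coboundary of the local forms $du/u$, which is $\pm c_1(\cO(D))$. The lemma now follows from \eqref{eq:nu} and \eqref{eq:split}.
\end{proof}

\subsection{The dot}

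Fix a point $o\in S$. For a family $\cU$ of rank $r$ sheaves over a smooth base $C$, put
\[
\lambda(\cU)=\tfrac1r\,c_1\big((\det\cU)|_{C\times\{o\}}\big)\in H^1(C,\Omega_C).
\]
This class does not change when $\cU$ is modified in codimension two. On $Z$, define $\xi=c_1(L)-\lambda(\cU_0)$. Twisting $\cU_0$ by a line bundle from the base also twists $L$, and leaves $\xi$ unchanged.

In case (P), for a perfect complex $\cU$ on $C\times S$, consider the image of $\mathrm{ch}_2(\cU)\in H^2(\Omega^2_{C\times S})$ in
\[
H^2(\Omega^2_{C\times S/C})=H^2(C\times S,\cO).
\]
It is additive in triangles, compatible with base change, and unchanged by twisting with line bundles from $C$. The class $\mathrm{ch}_2(\delta_*\cO_S)$ is the fundamental class of the diagonal, whose image is $e$ up to a nonzero scalar. Let $\gamma(\cU)$ denote the image of $\mathrm{ch}_2(\cU)$, rescaled so that
\begin{equation}\label{eq:gamma}
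\gamma(\delta_*\cO_S)=-e.
\end{equation}
In case (F) we have $H^2(S\times S,\cO)=0$, so \eqref{eq:gamma} holds if we set $\gamma=0$.

\begin{defin}\label{def:dot}
The \emph{dot} is the morphism $x=-\kappa\,\nu_Z(\xi)+\gamma(\cU)\in\End^2(\sE)$, where $\gamma(\cU)$ is pulled back from $M_n\times S$.
\end{defin}

Let $x_1,x_2\in\Ext^2(K_2,K_2)$ be the dots on the first and second modifications.

\begin{theo}\label{theo:slide}
We have $x_2-s\circ\sigma^*(x_1)\circ s^{-1}=s\circ\tau$ in $\Ext^2(K_2,K_2)$.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:restriction}, we may restrict to $A_2^\circ$. By Lemma~\ref{lem:composition},
\[
x_i=-\kappa\,\nu_Y\big(c_1(L_i)-\lambda(\cU_0)\big)+\gamma(\cU_{i-1})|_{p_i},\qquad i=1,2,
\]
where $|_{p_i}$ denotes the pullback from $Y\times S$ along the graph of $p_i$. Conjugation by $s$ is transport of structure by the automorphism $\sigma$ of the pair $(A_2^\circ,Y)$, and $\sigma$ preserves the $2$-form and $\cU_0$. So the left side of the desired identity is
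\[
-\kappa\,\nu_Y\big(c_1(L_2)-\sigma^*c_1(L_1)\big)+\big(\gamma(\cU_1)-\gamma(\cU_0)\big)|_{p_2}.
\]
By \eqref{eq:L2}, the first term is $\kappa\,\nu_Y(c_1(\cO(D)))$. The sheaf $\cU_0/\cU_1$ is the line bundle $L_1$ on the graph of $p_1$, so the second term is $e$ by \eqref{eq:gamma}. The result follows from Lemma~\ref{lem:tau}.
\end{proof}

\section{The inversion relation}\label{sec:inversion}

\subsection{Statement}\label{subsec:statement}

Put $B=M_n\times S$ and $d=\dim B$. Define the endofunctor
\[
\sX=(\sE\times1_S)\circ\sigma^*\circ(\sR\times1_S)
\]
of $D^b(B)$. It factors through $D^b(M_{n-1}\times S\times S)$, and is zero if $M_{n-1}$ is empty. The mate of $s$ is the composite
\[
s^\flat\colon\sX\xrightarrow{\ \eta\ }\sR\,\sE^{(2)}\sigma^*(\sR\times1_S)\xrightarrow{\ s\ }\sR\,\sE^{(2)}(\sR\times1_S)\longrightarrow\sR\sE,
\]
where the last map is the counit. Let $\eta_j=\sR(x^j)\circ\eta\colon\id[-2j]\to\sR\sE$.

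\begin{theo}\label{theo:inversion}
The morphism
\begin{equation}\label{eq:inversion}
(s^\flat,\eta_0,\dotsc,\eta_{r-1})\colon\ \sX\oplus\bigoplus_{j=0}^{r-1}\id[-2j]\longrightarrow\sR\sE
\end{equation}
is an isomorphism of kernels on $B\times B$.
\end{theo}

We record how this morphism specializes. For $G\in D^b(S)$ with proper support, let $\iota_G=(-)\boxtimes G$, with right adjoint $\iota_G^R=R\Hom_S(G,-)$. Put
\[
\sE_G=\sE\iota_G,\qquad \sR_G=\iota_G^R\sR,
\]
and write $\sE_p$ and $\sR_p$ when $G=\cO_p$. For a second object $G'$, the K\"unneth formula gives
\begin{equation}\label{eq:Kunneth}
\iota_{G'}^R\sX\iota_G=\sE_G\sR_{G'},\qquad \iota_{G'}^R\iota_G=\Ext^*(G',G)\otimes\id,\qquad \iota_{G'}^R\sR\sE\iota_G=\sR_{G'}\sE_G.
\end{equation}
The crossing induces an isomorphism $\sE_{G'}\sE_G\cong\sE_G\sE_{G'}$. Since taking mates is compatible with pasting, the mate of this isomorphism is $\iota_{G'}^Rs^\flat\iota_G$.

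\subsection{The identity summands}

Let $\sQ$ be the cone of $(\eta_0,\dotsc,\eta_{r-1})$. Let $B^\circ\subseteq B$ be the locus where $\cU$ is locally free. Its complement is the image of $Z_-$, so
\begin{equation}\label{eq:codim}
\dim(B\setminus B^\circ)\le d-r-1\le d-2.
\end{equation}
The next computation is of the kind used for $\PP$-functors in \cite{Add16}.

\begin{lem}\label{lem:generic}
For $z\in B^\circ$, the kernels $\sX$ and $\sQ$ vanish at $(z,z)$.
\end{lem}

\begin{proof}
Write $z=(U,p)$. The fiber of $Z_-$ over $z$ is empty, so $\sR_p\cO_U=0$. By \eqref{eq:Kunneth}, this gives the claim for $\sX$.

Over $B^\circ$, the map $Z\to B$ is a $\PP^{r-1}$-bundle. So $\sE\cO_z=\cO_P$ for a subvariety $P\cong\PP^{r-1}$ of $M_{n+1}$. We must show that $\Ext^*(\cO_P,\cO_P)$ is free over $\Ext^*(\cO_z,\cO_z)=\Lambda T_zB$ with basis $1,x,\dotsc,x^{r-1}$.

The normal bundle $N$ of $P$ is $N_Z|_P=\Omega_Z|_P$. It lies in an exact sequence
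\[
0\to T_zB\otimes\cO_P\to N\to\Omega_P\to0,
\]
whose first map is, up to sign, the Kodaira--Spencer map of the family $Z\to B$. The class $\xi|_P\in H^1(P,N)$ maps to the hyperplane class in $H^1(P,\Omega_P)$. Filtering $\Lambda N$ by means of this sequence, we see that $H^*(P,\Lambda N)$ is free over $\Lambda T_zB$ with basis $1,\xi,\dotsc,\xi^{r-1}$.

Now consider the multiplicative spectral sequence $H^i(P,\Lambda^jN)\Rightarrow\Ext^{i+j}(\cO_P,\cO_P)$. The image of $\Ext^1(\cO_z,\cO_z)$ represents $T_zB\subseteq H^0(P,N)$. Since $H^2(P,\cO_P)=0$, the dot acts on $\cO_P$ by the restriction of $-\kappa\,\nu_Z(\xi)$, which represents $-\kappa\,\xi|_P$. So the second page is generated by permanent cycles. The spectral sequence degenerates, and the claim follows.
\end{proof}

\begin{lem}\label{lem:split}
The morphism $(\eta_0,\dotsc,\eta_{r-1})$ is split injective.
\end{lem}

\begin{proof}
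Let $\varepsilon\colon\sR\sE\to\id[2-2r]$ be the counit coming from the left adjoint of $\sE$. For $0\le j,k<r$, the composite $\varepsilon\circ\sR(x^k)\circ\eta_j=\varepsilon\circ\eta_{j+k}$ is a self-extension of the structure sheaf of the diagonal, of degree $2(j+k+1-r)$. It vanishes if $j+k<r-1$. If $j+k=r-1$, it is a function $\beta$ on $B$. So the matrix of these composites is triangular with respect to the antidiagonal, and it suffices to show that $\beta$ is invertible.

Let $z\in B^\circ$. By Lemma~\ref{lem:generic}, composition with the $\eta_j$ identifies $\Hom(\sR\sE\cO_z,\cO_z[2-2r])$ with
\[
\bigoplus_{j=0}^{r-1}\Ext^{2(j+1-r)}(\cO_z,\cO_z)=\C,
\]
and it sends $\varepsilon$ to $\beta(z)$. But $\varepsilon$ is adjoint to the identity of $\sE\cO_z\ne0$, so $\beta(z)\ne0$. By \eqref{eq:codim}, the zero locus of $\beta$ has codimension at least two. Hence it is empty.
\end{proof}

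\subsection{Distinct points}

\begin{lem}\label{lem:distinct}
If $p\ne p'$, then the mate $\sE_p\sR_{p'}\to\sR_{p'}\sE_p$ of the crossing is an isomorphism.
\end{lem}

\begin{proof}
Let $Z^p$ be the fiber of $Z\to S$ over $p$. It is smooth, and $\sE_p=q_*\pi^*$ for the projections $\pi\colon Z^p\to M_n$ and $q\colon Z^p\to M_{n+1}$. Let $Y'$ be the variety of pairs $U'\subseteq U$ with $U\in M_{n-1}$ and $U/U'\cong\cO_p\oplus\cO_{p'}$. By Lemma~\ref{lem:smooth}, it is smooth of dimension $m_n-2$. Consider the diagram
\[
\begin{CD}
M_{n-1} @<\pi<< Z_-^{p'} @>q>> M_n\\
@A\pi AA @A\pi AA @A\pi AA\\
Z_-^{p} @<\pi<< Y' @>q>> Z^{p}\\
@VqVV @VqVV @VqVV\\
M_n @<\pi<< Z^{p'} @>q>> M_{n+1}.
\end{CD}
\]
All four squares are Cartesian, because modifications at distinct points are independent. In each of them $Y'$ has the expected dimension, so they are Tor-independent.

Pasting the four commutativity and base change isomorphisms gives an isomorphism $\sE_{p'}\sE_p\cong\sE_p\sE_{p'}$. It identifies both kernels with $\cO_{Y'}$ and preserves the section $1$, so it is the crossing. Its mate is therefore the pasting of the four mates
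\[
\pi^*\pi_*\to\pi_*\pi^*,\qquad \pi^*q^!\to q^!\pi^*,\qquad q_*\pi_*\to\pi_*q_*,\qquad q_*q^!\to q^!q_*.
\]
The first is a base change isomorphism, the third is the canonical isomorphism, and the fourth is obtained from a base change isomorphism by passing to right adjoints. The second is invertible because $q$ is proper of finite Tor-dimension and the square is Tor-independent \cite[\S4.7]{Lip09}.
\end{proof}

\subsection{Amplitude and support}

Let $W$ be the variety of triples $(\tilde U,U,U')$, where $\tilde U\in M_{n-1}$ and $U\ne U'$ are subsheaves with $\tilde U/U\cong\cO_{p'}$ and $\tilde U/U'\cong\cO_p$. Such a triple is the same as a surjection $\tilde U\to\cO_{p'}\oplus\cO_p$, up to the action of $(\C^\times)^2$. By Lemma~\ref{lem:smooth}, $W$ is smooth over $S\times S$ of relative dimension $d-4$. Thus $W$ has dimension $d$, and its subvariety $p=p'$ has dimension at most $d-2$.

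Send a triple to $((U,p),(U',p'))\in B\times B$. By Lemma~\ref{lem:rigid}\ref{rigid-a}, the sheaves $U$ and $U'$ are not isomorphic, so the image avoids the diagonal. The map is injective, since $\tilde U=U+U'$ inside the common double dual.

\begin{lem}\label{lem:amplitude}
The kernels $\sX$ and $\sQ$ are supported on the union of the diagonal and the image of $W$. Both have amplitude $[r-1,\,d+r-1]$ at every point.
\end{lem}

\begin{proof}
We first work away from the diagonal, where $\sQ=\sR\sE$. The kernels $\sX$ and $\sR\sE$ are direct images of line bundles, placed in degree $r-1$, on the derived fiber products $Z_-\times_{M_{n-1}}Z_-$ and $Z\times_{M_{n+1}}Z$. Both are proper over $B\times B$. By Lemma~\ref{lem:rigid}\ref{rigid-a}, the part of the first that lies over the complement of the diagonal has underlying scheme $W$. Replacing $\tilde U$ by $U\cap U'$ gives a bijective morphism from $W$ to the corresponding part of the second. So both parts have the expected dimension $d$. Hence they are classical Cohen--Macaulay schemes, finite over the complement of the diagonal. There, each kernel is a Cohen--Macaulay sheaf of codimension $d$ placed in degree $r-1$. By the Auslander--Buchsbaum formula, it has the stated amplitude.

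Now consider a diagonal point $(z,z)$, with $z=(U,p)$. By Lemma~\ref{lem:split},
\[
\dim\Hom^h(\cO_z,\sQ\cO_z)=\dim\Ext^h(\sE\cO_z,\sE\cO_z)-\sum_{j=0}^{r-1}\binom d{h-2j}.
\]
Lemma~\ref{lem:bound}, with $\rho=r$, shows that this is zero for $h<r-1$. Both terms on the right are invariant under $h\mapsto d+2r-2-h$, the first by Serre duality on $M_{n+1}$. So the difference also vanishes for $h>d+r-1$.

The left adjoint of $\sE_p$ is $\sR_p[2r]$. So \eqref{eq:Kunneth} gives
\[
\Hom^h(\cO_z,\sX\cO_z)=\Hom^h(\cO_U,\sE_p\sR_p\cO_U)=\Ext^{h-2r}(\sR_p\cO_U,\sR_p\cO_U).
\]
Up to a shift, $\sR_p\cO_U$ is the derived restriction to $\{z\}\times M_{n-1}$ of a line bundle on the Lagrangian $Z_-\subseteq B\times M_{n-1}$. Lemma~\ref{lem:bound} concerns only such restrictions, and with $\rho=-r$ it shows that the space above is zero for $h-2r<-r-1$. By Serre duality on $M_{n-1}$, which has dimension $d-2-2r$, it is also zero for $h-2r>d-r-1$.
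\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:inversion}]
The cone $\sC$ of \eqref{eq:inversion} is the cone of the induced morphism $\sX\to\sQ$. By Lemma~\ref{lem:amplitude}, it has amplitude $[r-2,\,d+r-1]$ at every point. This interval has length $d+1$.

By Lemmas~\ref{lem:generic}, \ref{lem:distinct}, and~\ref{lem:amplitude}, the support of $\sC$ lies in the union of the diagonal copy of $B\setminus B^\circ$ and the image of the locus $p=p'$ in $W$. Both have dimension at most $d-2$. So the support has codimension at least $d+2$ in $B\times B$, and Lemma~\ref{lem:intersection} gives $\sC=0$.
\end{proof}

\section{The Heisenberg action and cyclotomic quotients}\label{sec:cyclotomic}

Fix a nonzero object $G\in D^b(S)$ with proper support, and let $F=\Ext^*(G,G)$.

\subsection{The action}

Composing \eqref{eq:tau} with the symmetry $\sigma^*(G\boxtimes G)\cong G\boxtimes G$ gives an element
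\[
t\in\Ext^2(G\boxtimes G,G\boxtimes G)\subseteq F\otimes F.
\]
It is the image, under the Gysin map of the diagonal, of the flip of $G\otimes G$. The flip is the section of $R\cEnd(G)^{\otimes2}$ dual to the trace pairing. Hence $t$ is the tensor dual to the Serre duality pairing on $F$, and in particular it is nondegenerate. Naturality of $\tau$ gives
\[
(f\otimes g)\,t=(-1)^{|f||g|}\,t\,(g\otimes f),\qquad f,g\in F.
\]
These two properties say that $t=\sum_b b\otimes b^\vee$ for a unique nondegenerate supersymmetric trace on $F$. It is the Serre duality trace, up to a sign depending on conventions. We equip $F$ with this trace.

\begin{theo}\label{theo:action}
In cases \textup{(P)} and \textup{(F)}, the functors $\sE_G$ and $\sR_G$, together with the dot, the crossing, and the action of $F$ on $G$, define an action of the Frobenius Heisenberg category $\Heis_{-r}(F)$ on $\bigoplus_{n\in\Z}D^b(M_n)$.
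\end{theo}

\begin{proof}
We have $\sE_G^k=\sE^{(k)}\big((-)\boxtimes G^{\boxtimes k}\big)$. Let $s_i$ act by the crossing, combined with the symmetry of $G^{\boxtimes k}$. Morphisms acting on disjoint factors of $\sE_G^k$ supercommute. Together with Proposition~\ref{prop:crossing}, this gives the Coxeter relations, the commutativity of the dots, and the first relation in \eqref{eq:wreath}. The dot and the crossing are natural in the objects of $D^b(S)$ to which they are applied. So the dots commute with $F^{\otimes k}$, and the $s_i$ superpermute its factors. Theorem~\ref{theo:slide}, evaluated on $G\boxtimes G$, is the second relation in \eqref{eq:wreath}. This proves \ref{H1}.

Condition \ref{H2} follows by applying $\iota_G^R(-)\iota_G$ to the isomorphism \eqref{eq:inversion}, as explained in Section~\ref{subsec:statement}.
\end{proof}

\begin{eg}\label{eg:F}
\leavevmode
\begin{enumerate}
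\item If $G=\cO_p$, then $F=\Lambda(\C^2)$. If $G$ is a spherical object, then $F=\C[z]/(z^2)$ with $z$ of degree two.
\item\label{eg:McKay} In case (F), let $G$ correspond to $\cO_0\otimes\C\Gamma$ under the equivalence $D^b(S)\cong D^b([\C^2/\Gamma])$ of \cite{KV00}. Then $F=\Lambda(\C^2)\rtimes\Gamma$, the Frobenius algebra used in \cite{CL12}.
\end{enumerate}
\end{eg}

\begin{rem}
Idempotents split in derived categories, so the action extends to the Karoubi envelope of $\Heis_{-r}(F)$. In particular, the idempotents of $\C S_k$ define symmetric and exterior powers of the Hecke functors. If $F$ is $\N$-graded with semisimple degree zero part, the Grothendieck ring of the graded Karoubi envelope is the lattice Heisenberg algebra of $F$ at central charge $-r$ \cite[Th.~10.5]{BSW21}. Theorem~\ref{theo:action} therefore categorifies an integral action of this algebra on $\bigoplus_nK_0(M_n)$.
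\end{rem}

\subsection{Cyclotomic wreath product algebras as Ext algebras}

For the rest of this section we assume, after shifting the index $n$, that $M_0$ is a point. This happens in case (P) for a rigid stable bundle on a K3 surface, and in case (F) for $v=[\cO^{\oplus r}]$ with the trivial framing. Then $\dim M_n=2rn$. Define
\[
P_n=\sE_G^n(\cO_{M_0})\in D^b(M_n).
\]

\begin{theo}\label{theo:cyclotomic}
The homomorphism $\cA_n(F)\to\Ext^*(P_n,P_n)$ is surjective, and its target has dimension $n!\,(r\dim F)^n$. If $\Ext^{<0}(G,G)=0$, then there is an isomorphism of graded algebras
\[
\Ext^*(P_n,P_n)\cong\cA_n(F)/(x_1^r).
\]
\end{theo}

\begin{proof}
We claim that $\sR_GP_n$ is a direct sum of $nr\dim F$ shifts of $P_{n-1}$, in such a way that each inclusion $P_{n-1}\to\sR_GP_n$ is adjoint to an endomorphism of $P_n$ coming from $\cA_n(F)$. For $n=0$ this holds because $M_{-1}$ is empty. For $n\ge1$, condition \ref{H2} gives
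\[
\sR_GP_n\cong\sE_G\sR_GP_{n-1}\oplus\bigoplus_{j=0}^{r-1}F\otimes P_{n-1}[-2j].
\]
The inclusions of the summands on the right are adjoint to the elements $x_n^jb_n$. If $g\colon P_{n-2}\to\sR_GP_{n-1}$ is adjoint to $a\in\cA_{n-1}(F)$, then the composite of $\sE_G(g)$ with the mate of $s$ is adjoint to $as_{n-1}$. The claim follows by induction.

Since $\Ext^*(P_n,P_n)=\Ext^*(P_{n-1},\sR_GP_n)$, the claim shows that $\Ext^*(P_n,P_n)$ is a free right $\Ext^*(P_{n-1},P_{n-1})$-module on $nr\dim F$ elements coming from $\cA_n(F)$. This proves the first assertion by induction. It also shows that the $x^jb$ with $0\le j<r$ form a basis of $\Ext^*(P_1,P_1)$.

Now suppose that $F$ is $\N$-graded. Its top degree is then two. Comparing degrees, we get $x^r=x^{r-1}f$ in $\Ext^*(P_1,P_1)$, for a unique $f\in F$ of degree two. As $x$ commutes with $F$, the element $f$ is central. So $\cA_n(F)/\big(x_1^{r-1}(x_1-f_1)\big)$ surjects onto $\Ext^*(P_n,P_n)$, and the surjection is bijective by \eqref{eq:dimension}. Finally, since $f^2=0$, the automorphism $x_i\mapsto x_i+f_i/r$ sends $x_1^{r-1}(x_1-f_1)$ to $x_1^r$.
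\end{proof}

\begin{rem}
Under this isomorphism, Serre duality on $M_n$ shows that $\cA_n(F)/(x_1^r)$ is a symmetric algebra with a trace of degree $-2rn$. For these $F$, this gives a geometric explanation of \cite[Th.~6.15]{Sav20}.
\end{rem}

\begin{cor}\label{cor:McKay}
In case \textup{(F)}, let $F=\Lambda(\C^2)\rtimes\Gamma$, and view $\cA_n(F)/(x_1^r)$ as a dg algebra with zero differential. Then there is a fully faithful functor
\[
\operatorname{Perf}\big(\cA_n(F)/(x_1^r)\big)\longrightarrow D^b(M_n).
\]
Its image is the thick subcategory generated by $P_n$, for $G$ as in Example~\ref{eg:F}\ref{eg:McKay}.
\end{cor}

\begin{proof}
This thick subcategory is equivalent to the perfect derived category of the dg algebra $R=R\Hom(P_n,P_n)$. By Theorem~\ref{theo:cyclotomic}, it suffices to show that $R$ is formal.

The scaling action of $\C^\times$ on $\C^2$ induces actions on $\bar S$, on the $M_n$, and on the Hecke correspondences. The objects $G$ and $P_n$ are equivariant. Computing $R$ with an equivariant locally free resolution and an invariant affine cover gives it a weight grading $R=\bigoplus_wR_w$.

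Give the tangent space of $\C^2$ at the origin weight one. Then the degree $i$ part of $F$ has weight $i$. The crossing has weight zero by its uniqueness. The forms $\theta_n$ and $\theta_S$ have weight $-2$, the class $\xi$ is invariant, and $\gamma=0$, so the dot has weight two. These elements generate $H^*(R)$, so $H^i(R)$ is pure of weight $i$. Therefore the dg subalgebra $\bigoplus_w\tau_{\le w}R_w$, formed from the canonical truncations, maps quasi-isomorphically to both $R$ and $H^*(R)$.
\end{proof}

\section{Future directions}\label{sec:future}

\subsection{Other surfaces}

The decomposition in \cite[Th.~1.1]{Zha} also holds when $K_S\cdot H<0$, with the identity summands twisted by powers of $\omega_S$. This suggests a dot $\sE\to\sE(-\otimes\omega_S)[2]$. For an object with $G\otimes\omega_S\cong G$, such a dot would commute with $F$ up to the Nakayama automorphism, as in the general definition of $\cA_n(F)$ in \cite{Sav20}. A substitute for Definition~\ref{def:dot} would be needed to prove this.

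\subsection{Twisted Hecke functors}

The kernels $L^k$ on $Z$, $k\in\Z$, give rise to the action of the elliptic Hall algebra on K-theory \cite{Neg22}. We have treated the case $k=0$. One would like a presentation of the natural transformations between products of these functors for different $k$. It might extend Corollary~\ref{cor:McKay} to an algebraic description of a larger part of $D^b(M_n)$.

\subsection{Traces}

By Theorem~\ref{theo:action}, the trace of $\Heis_{-r}(F)$ acts on the Hochschild homology of the spaces $M_n$. Reeks and Savage \cite{ReS} relate this trace to a W-algebra and anticipate a connection with the AGT correspondence for ALE spaces. It remains to compare this action with the known actions on cohomology.

\end{document}
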